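\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\hq}{/\!/}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Hilbert quotients, wreath products, and crepant resolutions}
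\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gn$ be the wreath product of a finite subgroup $\G\subset SL_2(\C)$
with the symmetric group. Wang constructed a morphism from the Hilbert
quotient $\C^{2n}\hq\Gn$ to one crepant resolution of $\C^{2n}/\Gn$. We
prove that for cyclic $\G$ the Hilbert quotient maps to every projective
crepant resolution. For general $\G$ it maps to at least $n^r$ of them,
where $r$ is the rank of the associated root system. One of these is the
Hilbert scheme of $n$ points on $\C^2\hq\G$, and we construct this morphism
for any finite group acting faithfully on any variety. It follows that
Wang's conjectures hold only when $n=1$ or $\G$ is trivial. We also show
that the Hilbert quotient need not be finite over the product of all the
projective crepant resolutions.
\end{abstract}

\section*{Introduction}

The Hilbert quotient $X\hq G$ of a variety $X$ by a finite group $G$ is the
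closure of the set of regular orbits in the Hilbert scheme of $|G|$ points
on $X$. For a finite subgroup $\G\subset SL_2(\C)$, the surface
$S=\C^2\hq\G$ is the minimal resolution of $\C^2/\G$ \cite{IN}. For the
symmetric group $\mathfrak S_n$, Haiman \cite{H2} proved that
$\C^{2n}\hq\mathfrak S_n$ is the Hilbert scheme $(\C^2)^{[n]}$. The wreath
product $\Gn=\G^n\rtimes\mathfrak S_n$, acting on $\C^{2n}$, includes both
situations.

Wang \cite{W} studied two crepant resolutions of $\C^{2n}/\Gn$. One is the
Hilbert scheme $S^{[n]}$. The other is the variety $X_{\G,n}$ of
$\G$-invariant ideals of $\C[x,y]$ whose quotient is $n$ times the regular
representation. His Theorem~1 provides a morphism
\[
\varphi:\C^{2n}\hq\Gn\longrightarrow X_{\G,n}.
\]
He conjectured that $\varphi$ is an isomorphism and that $\C^{2n}\hq\Gn$ is
isomorphic to $S^{[n]}$. A morphism to $S^{[n]}$ was to be obtained from
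$\varphi$ by identifying the two resolutions.

The crepant resolutions are now well understood. The two above are quiver
varieties for different stability conditions \cite{Ku}, and they are in
general different resolutions, so that Wang's route to $S^{[n]}$ is closed.
Bellamy and Craw \cite{BC} classified all projective crepant resolutions of
$\C^{2n}/\Gn$. For $\G$ cyclic of order $N$ there are
$\frac1{(n-1)N+1}\binom{nN}{N}$ of them. The derived McKay correspondence
has been established without the Hilbert quotient, see \cite{BK,GS,L}. Much
less is known about the Hilbert quotient itself. As far as we know,
$\varphi$ has remained the only morphism from it to a crepant resolution
that is available for general $n$.

In this paper we prove that, for cyclic $\G$ and every $n$, the Hilbert
quotient $\C^{2n}\hq\Gn$ maps to \emph{every} projective crepant resolution
of $\C^{2n}/\Gn$ (Theorem~\ref{th_cyclic}). For an arbitrary finite
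$\G\subset SL_2(\C)$ with $r$ nontrivial irreducible representations, we
obtain morphisms to $n^r$ different crepant resolutions
(Theorem~\ref{th_general}). Wang's $\varphi$ is one of them. Another is the
morphism to $S^{[n]}$ that he was looking for, which exists in much greater
generality. For any finite group $\G$ acting faithfully on any variety $X$,
we construct a morphism
\[
\psi:X^n\hq\Gn\longrightarrow (X\hq\G)^{[n]},\qquad
\psi(J)=\{\,I\in X\hq\G \mid I^{\otimes n}\subset J\,\},
\]
where points of Hilbert quotients are written as ideals
(Theorem~\ref{th_hilb}).

These results decide the three conjectures of \cite{W} for all $\G$ and $n$:
each holds if and only if $n=1$ or $\G$ is trivial
(Corollary~\ref{cor_wang}). We claim no priority for their failure in
examples. To our knowledge it was Haiman who first observed that the Hilbert
quotient by a Weyl group need not be crepant, cf.\ \cite{H3}.

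The case of toric quotients \cite{KSZ} suggests a corrected conjecture: up
to normalization, $\C^{2n}\hq\Gn$ might be the main component of the fiber
product of all the projective crepant resolutions. We disprove this. For
$\G=\{\pm1\}$ and $n\ge6$, there is a curve in the Hilbert quotient which is
contracted in every projective crepant resolution (Theorem~\ref{th_curve}).
We have not been able to decide whether Theorem~\ref{th_cyclic} holds for
noncyclic $\G$.

The morphism $\varphi$ is obtained by taking $\G_{n-1}$-invariants in the
tautological bundle of the Hilbert quotient. Our method uses the whole dual
bundle. Contracting it with functions on $n+1$ copies of $X$ gives equations
for $n$ points of $X\hq\G$, and we show that every equation arises in this
way by writing it in terms of determinants. Alternants and Cramer's rule
were used in the study of Hilbert schemes by Haiman \cite{H1} and by Ekedahl
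and Skjelnes \cite{ES}. We combine them with the theory of full sheaves of
Artin--Verdier and Esnault \cite{AV,Es}. The construction of the morphisms
does not use the $n!$ theorem.

The paper is organized as follows. In Sect.~\ref{sect_hilb} we construct
$\psi$. In Sect.~\ref{sect_bundles} we construct a family of vector bundles
on $\C^{2n}\hq\Gn$. In Sect.~\ref{sect_crepant} we use them to obtain the
morphisms to crepant resolutions. Sect.~\ref{sect_curve} contains the
contracted curve.

\section{Hilbert quotients and Hilbert schemes of points}\label{sect_hilb}

In this section $\G$ is any finite group, of order $N$, acting faithfully on
a variety $X$ of positive dimension. Varieties are integral and
quasi-projective over $\C$, and Hilbert quotients carry their reduced
structure.

\subsection{Tautological bundles and a pairing}

We put
\[
S=X\hq\G,\qquad \cH=X^n\hq\Gn .
\]
These varieties are projective and birational over $X/\G$ and over
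$X^n/\Gn=(X/\G)^{(n)}$ respectively. Let $\cH^\circ\subset\cH$ be the open
set of regular orbits. A point of $\cH^\circ$ is the same as a set $T$ of
$n$ distinct regular $\G$-orbits, so there is a morphism
$\cH^\circ\to S^{[n]}$. Whether it extends to $\cH$ is a local question on
$(X/\G)^{(n)}$, and any $n$ points of $X/\G$ lie in an affine open set. We
may therefore assume that $X=\Spec P$ is affine.

The tautological bundle $\cR$ on $S$ has rank $N$ and fits into an exact
sequence
\[
0\longrightarrow\cI\longrightarrow P\otimes\cO_S\longrightarrow\cR
\longrightarrow0 .
\]
The fiber of $\cI$ at $p$ is the ideal $I_p\subset P$ corresponding to $p$.
The tautological bundle $\cV$ on $\cH$ is a quotient of
$P^{\otimes n}\otimes\cO_\cH$. Since
$\cI^{\otimes n}\subset P^{\otimes n}\otimes\cO_S$, contraction gives a map
\begin{equation}\label{eq_kappa}
\kappa:\cI^{\otimes n}\boxtimes\cV^*\longrightarrow\cO_{S\times\cH}.
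\end{equation}
Let $\cZ\subset S\times\cH$ be the closed subscheme defined by the image of
$\kappa$. Its fiber over an ideal $J\in\cH$ is the scheme of those $p\in S$
for which $I_p^{\otimes n}\subset J$.

\subsection{Arcs and determinants}\label{subsect_arcs}

Let $R=\C[[t]]$ and $K=\C((t))$. A subscript $R$ denotes extension of
scalars from $\C$ to $R$. By an \emph{arc} we mean a morphism
$\Spec R\to\cH$ whose generic point is the regular orbit of a point
$(z_1,\dots,z_n)\in X^n(K)$. The image of the closed point is the
\emph{center} of the arc. Every closed point of $\cH$ is the center of an
arc. To see this, take an irreducible curve through the point which meets
$\cH^\circ$, normalize and complete it, and adjoin a root of $t$.

Fix an arc, and let $p_a\in S(K)$ be the orbit $\G z_a$. Since
$X^n\to X^n/\Gn$ is finite and $S\to X/\G$ is proper, the $p_a$ extend to
$R$-points of $S$. The closure $Z\subset S_R$ of $\{p_1,\dots,p_n\}$ is
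therefore finite and flat of degree $n$ over $R$. Its ideal $I_Z$ consists
of the functions vanishing at all the $p_a$. For a vector bundle $\cF$ on
$S$, we write $\cF(p_a)$ for its fiber at $p_a$, a vector space over $K$.

Let $V$ be the pullback of $\cV$ to $R$. It is a free $R$-module, so it is
the image of $P_R^{\otimes n}$ in the ring of functions on the generic
orbit:
\begin{equation}\label{eq_V}
V=\operatorname{im}\Big(P_R^{\otimes n}\longrightarrow
\bigoplus_{\sigma\in\mathfrak S_n}
\cR(p_{\sigma(1)})\otimes_K\dots\otimes_K\cR(p_{\sigma(n)})\Big).
\end{equation}
We denote by $\kappa_R:\cI_R^{\otimes n}\otimes_RV^*\to\cO_{S_R}$ the
pullback of $\kappa$.

\begin{lemma}\label{lem_vanish}
The image of $\kappa_R$ is contained in $I_Z$.
\end{lemma}

\begin{proof}
Each summand in (\ref{eq_V}) has $\cR(p_a)$ as a tensor factor. Hence
$I_{p_a}^{\otimes n}$ maps to zero in $V\otimes_RK$, and $\kappa_R$ vanishes
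at $p_a$.
\end{proof}

For the opposite inclusion we need a supply of elements of $V^*$. Let $L$ be
a line bundle on $S$. Let $W\subset\bigoplus_aL(p_a)$ be a \emph{lattice},
that is, a free $R$-submodule of rank $n$, and fix an identification
$\Lambda^nW=R$. We call a linear map $v:P\to W$ \emph{diagonal} if, for each
$a$, its $a$-th component is the composite of $P\to\cR(p_a)$ with a
$K$-linear map $v_a:\cR(p_a)\to L(p_a)$. We also write $v$ for the induced
map
\[
\cI_R\subset P\otimes\cO_{S_R}\longrightarrow W\otimes_R\cO_{S_R}.
\]

\begin{lemma}\label{lem_det}
Let $v^1,\dots,v^n:P\to W$ be diagonal. Then the linear form
\[
\xi(f_1\otimes\dots\otimes f_n)=v^1(f_1)\wedge\dots\wedge v^n(f_n)
\in\Lambda^nW=R
\]
belongs to $V^*$. For local sections $\phi_i$ of $\cI_R$ we have
\[
\kappa_R(\phi_1\otimes\dots\otimes\phi_n\otimes\xi)
=v^1(\phi_1)\wedge\dots\wedge v^n(\phi_n).
\]
\end{lemma}

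\begin{proof}
Expanding the determinant gives
$\xi=\sum_\sigma\operatorname{sgn}(\sigma)\,
v^1_{\sigma(1)}\otimes\dots\otimes v^n_{\sigma(n)}$. So $\xi$ factors
through the map in (\ref{eq_V}). It takes values in $R$, and thus lies in
$V^*$. The last formula is the definition of $\kappa$.
\end{proof}

\subsection{A morphism to the Hilbert scheme}

\begin{theorem}\label{th_hilb}
Let a finite group $\G$ act faithfully on a variety $X$ of positive
dimension. The map sending the regular orbit of $(z_1,\dots,z_n)$ to
$\{\G z_1,\dots,\G z_n\}$ extends to a morphism
\[
\psi:X^n\hq\Gn\longrightarrow(X\hq\G)^{[n]}.
\]
For affine $X$, it is the morphism defined by the family $\cZ$.
\end{theorem}

\begin{proof}
We may assume that $X$ is affine. Fix an arc. We first show that the image
of $\kappa_R$ equals $I_Z$.

Take $L=\cO_S$ and $W=H^0(Z,\cO_Z)\subset K^n$. The sheaf
$W\otimes_R\cO_{S_R}$ is the direct image of the structure sheaf of
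$S_R\times_RZ$. The kernel $\mathcal K$ of the multiplication map
$W\otimes_R\cO_{S_R}\to\cO_Z$ is the ideal of the preimage of the diagonal
of $S\times S$. Since $S$ is a subscheme of a Hilbert scheme, this diagonal
is the zero scheme of $\mathrm{pr}_1^*\cI\to\mathrm{pr}_2^*\cR$. Hence
\[
\mathcal K=\sum_v v(\cI_R),
\]
where $v$ runs over the maps $P\to W$ induced by elements of the $W$-module
$\Hom(\cR|_Z,\cO_Z)$. These maps are diagonal.

The zeroth Fitting ideal of the $\cO_{S_R}$-module $\cO_Z$ is $I_Z$.
Computed from the presentation
$\mathcal K\to W\otimes_R\cO_{S_R}\to\cO_Z$, it is generated by the
determinants $v^1(\phi_1)\wedge\dots\wedge v^n(\phi_n)$. These lie in the
image of $\kappa_R$ by Lemma~\ref{lem_det}. Together with
Lemma~\ref{lem_vanish}, this shows that the pullback of $\cZ$ to the arc is
$Z$.

It follows that the fiber of $\cZ$ over any closed point $h\in\cH$ has
length $n$, and that it lies over the support of the cycle in $X/\G$ defined
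by $h$. The pairs $(p,h)$ with $p$ over this support form a closed subset of
$S\times\cH$ which is proper over $\cH$. So $\cZ\to\cH$ is proper with
finite fibers, hence finite. It is flat, because $\cH$ is reduced and the
length of the fibers is constant. Thus $\cZ$ defines a morphism
$\cH\to S^{[n]}$. Using constant arcs, we see that it is the given map on
$\cH^\circ$.
\end{proof}

\begin{remark}
If $S$ is a smooth surface, then $S^{[n]}=S^n\hq\mathfrak S_n$ by \cite{H2}.
So $\psi$ is a morphism from the Hilbert quotient by $\Gn$ to the iterated
Hilbert quotient by $\G^n$ and then $\mathfrak S_n$. For a general normal
subgroup there is no such morphism. For subgroups of $SL_3(\C)$, both spaces
are crepant resolutions, and they are often different \cite{IIN}.
\end{remark}

\section{Vector bundles on the Hilbert quotient}\label{sect_bundles}

From now on $X=\C^2$, $P=\C[x,y]$, and $\G$ is a nontrivial finite subgroup
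of $SL_2(\C)$. Thus $S$ is the minimal resolution of $\C^2/\G$, and
$\cH=\C^{2n}\hq\Gn$.

\subsection{Full sheaves on the minimal resolution}

Let $E_1,\dots,E_r$ be the exceptional curves of $S$. Let
$\rho_0,\dots,\rho_r$ be the irreducible representations of $\G$, with
$\rho_0$ trivial, and put $d_j=\dim\rho_j$. A vector bundle $\cF$ on $S$ is
called \emph{full} if it is globally generated and $H^1(\cF^*)=0$. We use
the following standard facts.

\begin{itemize}
\item[(a)] $H^1(\cO_S)=0$, and $H^2$ vanishes on all coherent sheaves.
Hence, if $H^1(\mathcal G)=0$ and $\cF$ is globally generated, then
$H^1(\mathcal G\otimes\cF)=0$.
\item[(b)] $H^0(\cR)=P$ and $\cR=\bigoplus_j\cR_j\otimes\rho_j$. Here
$\cR_0=\cO_S$, and for a suitable numbering $\cR_i$ has degree $\delta_{ij}$
on $E_j$ \cite{GSV}.
\item[(c)] A vector bundle is full if and only if it is a direct summand of
some $\cR^{\oplus m}$. Indeed, the full bundles are the pullbacks modulo
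torsion of reflexive $P^\G$-modules \cite{AV,Es}, and these modules are the
summands of the $P^{\oplus m}$.
\item[(d)] The functor $R\Gamma(S,\cR\otimes-)$ is an equivalence from the
bounded derived category of coherent sheaves on $S$ to that of finitely
generated $\G$-equivariant $P$-modules \cite{KV}.
\end{itemize}

Let $\cF$ be a globally generated vector bundle, and let $U\subset H^0(\cF)$
be a finite-dimensional subspace which generates $H^0(\cF)$ over $P^\G$.
Define $\cN$ by
\begin{equation}\label{eq_syz}
0\longrightarrow\cN\longrightarrow U\otimes\cO_S\longrightarrow\cF
\longrightarrow0 .
\end{equation}
Then $H^1(\cN)=0$ by (a), so $\cN^*$ is full.

\subsection{Determinants of sections of full sheaves}

For a vector bundle $\cE$ on $S$, the pairing (\ref{eq_kappa}) induces a map
\[
\kappa_\cE:H^0(\cE\otimes\cI^{\otimes n})\otimes\cV^*\longrightarrow
H^0(\cE)\otimes\cO_\cH ,
\]
which is functorial in $\cE$. Fix an arc, and let
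$\kappa_{\cE,R}$ be the pullback of this map. Fix also a line bundle $L$ and
a lattice $W\subset\bigoplus_aL(p_a)$ which is stable under multiplication
by $P^\G$. We call an element $\beta\in H^0(\cF)\otimes W$
\emph{admissible} if, for each $a$, its image in $\cF(p_a)\otimes_KL(p_a)$
is zero.

\begin{lemma}\label{lem_transfer}
Let $\cF$ be full. Every admissible $\beta\in H^0(\cF)\otimes W$ is a finite
sum of elements $(1\otimes v)(\phi)$, where $v:P\to W$ is diagonal and
$\phi\in H^0(\cF\otimes\cI)\subset H^0(\cF)\otimes P$.
\end{lemma}

\begin{proof}
Choose $U$ in (\ref{eq_syz}) so large that $\beta\in U\otimes W$, and regard
$\beta$ as a map $U^*\to W$. Admissibility means that the $a$-th component
$\beta_a$ lies in $\cN(p_a)\otimes_KL(p_a)$. So we have a $P^\G$-linear map
\[
b:H^0(\cN^*)\longrightarrow\bigoplus_aL(p_a),\qquad
s\longmapsto\big(\langle s(p_a),\beta_a\rangle\big)_a ,
\]
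whose composite with $U^*\to H^0(\cN^*)$ is $\beta$. Since $H^1(\cF^*)=0$,
the image of $U^*$ generates $H^0(\cN^*)$ over $P^\G$. Hence $b$ takes
values in $W$.

By (c), there are maps $\iota_k:\cN^*\to\cR$ and $\pi_k:\cR\to\cN^*$ with
$\sum_k\pi_k\iota_k=1$. The maps $v^k=b\circ\pi_k:P\to W$ are diagonal. Let
$\phi_k\in U\otimes P$ correspond to the composite of $U^*\to H^0(\cN^*)$
with $\iota_k$. The image of $\phi_k$ in $H^0(\cF\otimes\cR)$ is the
composite
\[
\cF^*\longrightarrow U^*\otimes\cO_S\longrightarrow\cN^*\longrightarrow\cR,
\]
which is zero. Thus $\phi_k\in H^0(\cF\otimes\cI)$. Finally,
$\sum_k(1\otimes v^k)(\phi_k)=\beta$.
\end{proof}

Given $\beta_i\in H^0(\cF_i)\otimes W$ for $1\le i\le n$, we take the tensor
product in the first factors and the exterior product in the second. Since
$\Lambda^nW=R$, we obtain an element
$\beta_1\wedge\dots\wedge\beta_n$ of $H^0(\cF_1\otimes\dots\otimes\cF_n)_R$.

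\begin{lemma}\label{lem_key}
Suppose that the $\cF_i$ are full and the $\beta_i$ are admissible. For
every $\mu\in\Hom(\cF_1\otimes\dots\otimes\cF_n,\cE)_R$, the section
$\mu(\beta_1\wedge\dots\wedge\beta_n)$ lies in the image of
$\kappa_{\cE,R}$.
\end{lemma}

\begin{proof}
By functoriality and $R$-linearity we may assume that $\mu$ is the identity.
By Lemma~\ref{lem_transfer} and multilinearity we may assume that
$\beta_i=(1\otimes v^i)(\phi_i)$. Now apply Lemma~\ref{lem_det}.
\end{proof}

\subsection{A family of vector bundles}

For a vector bundle $\cE$ on $S$, let $\cE^{[n]}$ be the bundle on $S^{[n]}$
whose fiber at a subscheme $Z$ is $H^0(\cE|_Z)$. By Theorem~\ref{th_hilb}
there is an evaluation map
\[
H^0(\cE)\otimes\cO_\cH\longrightarrow\psi^*\cE^{[n]} .
\]
We denote its image by $\mathcal W(\cE)$. The map is surjective over
$\cH^\circ$, because $\C^2/\G$ is affine. So $\mathcal W(\cE)$ is a
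torsion-free coherent sheaf of rank $n\operatorname{rk}\cE$. It is additive
in $\cE$.

\begin{theorem}\label{th_free}
Let $L$ be a globally generated line bundle on $S$. Then
$\mathcal W(L\otimes\cR)$ is locally free. In particular, so is its summand
$\mathcal W(L)$.
\end{theorem}

\begin{proof}
Put $\cE=\cR\otimes L$. By the definition of $\cZ$, the sheaf
$\mathcal W(\cE)$ is a quotient of $\operatorname{coker}\kappa_\cE$. We
claim that, for every arc,
\begin{equation}\label{eq_claim}
\operatorname{im}\kappa_{\cE,R}
=\{f\in H^0(\cE)_R\mid f(p_1)=\dots=f(p_n)=0\}.
\end{equation}
Granting this, $\operatorname{coker}\kappa_{\cE,R}$ embeds in $H^0(\cE|_Z)$,
so it is free of rank at most $nN$. The fiber of $\mathcal W(\cE)$ at the
center of the arc then has dimension at most $nN$, which is the generic
rank. Since $\cH$ is integral and every closed point is a center, the
theorem follows.

The inclusion $\subset$ in (\ref{eq_claim}) is Lemma~\ref{lem_vanish}. To
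prove the other, let $f$ vanish at all the $p_a$. Let $W$ be the image of
$H^0(L)_R$ in $\bigoplus_aL(p_a)$. This is a $P^\G$-stable lattice. Form the
sequence (\ref{eq_syz}) for $\cF=L$, with $U$ so large that $U_R\to W$ is
onto. Choose $g\in\Lambda^nU_R$ which maps to $1\in R=\Lambda^nW$. By (a) we
have $H^1(\cR\otimes\cN)=0$, so $f$ lifts to an element
$\tilde f\in H^0(\cR)\otimes U_R$.

Let $\partial:\Lambda^jU\otimes\cO_S\to\Lambda^{j-1}U\otimes L$ be the
Koszul differential of $U\otimes\cO_S\to L$. Its image lies in
$\Lambda^{j-1}\cN\otimes L$. Since $\partial\tilde f=f$, the Leibniz rule
gives the following form of Cramer's rule:
\begin{equation}\label{eq_cramer}
f\otimes g=\partial(\tilde f\wedge g)+\tilde f\wedge\partial g
\qquad\text{in }H^0(\cE)\otimes\Lambda^nU_R .
\end{equation}
Let $\beta\in H^0(\cN^*)\otimes W$ be the image of the inclusion
$\cN\to U\otimes\cO_S$, and let $\beta'\in H^0(\cR)\otimes W$ be the image
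of $\tilde f$. The element $\beta$ is admissible by the definition of $\cN$,
and $\beta'$ is admissible because $f(p_a)=0$. The bundles $\cN^*$ and $\cR$
are full.

In characteristic zero, $\Lambda^j\cN$ is a direct summand of
$\cN^{\otimes j}$. We may therefore lift $\partial(\tilde f\wedge g)$ and
$\partial g$ to elements
\[
\mu\in\Hom\big((\cN^*)^{\otimes n},\cE\big)_R,\qquad
\mu'\in\Hom\big((\cN^*)^{\otimes(n-1)},L\big)_R .
\]
Applying $\Lambda^nU_R\to\Lambda^nW=R$ to (\ref{eq_cramer}), we get
\[
f=\mu(\beta\wedge\dots\wedge\beta)
+(1_\cR\otimes\mu')(\beta'\wedge\beta\wedge\dots\wedge\beta).
\]
Both terms lie in the image of $\kappa_{\cE,R}$ by Lemma~\ref{lem_key}.
\end{proof}

\section{Morphisms to crepant resolutions}\label{sect_crepant}

In this section we assume that $n\ge2$. Resolutions, and morphisms between
them, are understood to be over $\C^{2n}/\Gn$. A morphism from $\cH$ to a
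resolution is unique if it exists.

\subsection{Resolutions attached to cores}

We call a $\G$-invariant ideal $\fa\subset P$ of finite colength $c$ a
\emph{core} if it is an isolated point of the $\G$-fixed locus of
$(\C^2)^{[c]}$. The quotient $P/\fa$ is then supported at the origin, since
free orbits can be moved. For $T\in\cH^\circ$, let $I(T)\subset P$ be the
ideal of the corresponding $nN$ points. Let $X_{\fa,n}$ be the connected
component of the $\G$-fixed locus of $(\C^2)^{[c+nN]}$ which contains the
ideals $\fa\cap I(T)$. For $\fa=P$ this is Wang's variety $X_{\G,n}$. These
varieties are well known, see \cite{H3,Go,P}, and we recall what we need.

The variety $X_{\fa,n}$ is smooth and symplectic, being a component of the
fixed locus of a symplectic action. It has dimension $2n$ because $\fa$ is
isolated, so the ideals $\fa\cap I(T)$ are dense in it. The Hilbert--Chow
morphism maps it onto the image of the finite injective morphism
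\[
\C^{2n}/\Gn\longrightarrow(\C^2)^{(c+nN)},\qquad
(z_1,\dots,z_n)\longmapsto c[0]+\sum_{a}\sum_{\gamma\in\G}[\gamma z_a].
\]
As $X_{\fa,n}$ is normal, we obtain a projective birational morphism
$X_{\fa,n}\to\C^{2n}/\Gn$. It is a crepant resolution because the canonical
bundle of $X_{\fa,n}$ is trivial.

By density, every ideal $I\in X_{\fa,n}$ is contained in $\fa$. The spaces
$\fa/I$ form a vector bundle $\cT=\bigoplus_j\cT_j\otimes\rho_j$, which is a
quotient of $\fa\otimes\cO$. Its determinant is the restriction of the ample
tautological line bundle of the Hilbert scheme, and each $\det\cT_j$ is
globally generated. Hence every linear combination of the classes
$\det\cT_j$ with positive rational coefficients is ample.

\begin{proposition}\label{prop_core}
Let $\fa$ be a core. Suppose that $\fa\cong H^0(\cE)$ as a $P^\G$-module,
where $\cE$ is a vector bundle on $S$ such that $\mathcal W(\cE)$ is locally
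free. Then there is a morphism $\cH\to X_{\fa,n}$.
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the kernel of $\fa\otimes\cO_\cH\to\mathcal W(\cE)$.
Over $\cH^\circ$, this map restricts the $P^\G$-module $\fa$ to $n$ smooth
points of $\C^2/\G$. So there $\mathcal J$ is the family of ideals
$\fa\cap I(T)$. Since $\mathcal W(\cE)$ is torsion-free, $\mathcal J$ is an
ideal of $P\otimes\cO_\cH$ over all of $\cH$. The quotient by it is an
extension of $(P/\fa)\otimes\cO_\cH$ by $\mathcal W(\cE)$, so it is locally
free of rank $c+nN$. The resulting morphism $\cH\to(\C^2)^{[c+nN]}$ factors
through $X_{\fa,n}$, because $\cH$ is integral.
\end{proof}

\subsection{Divisor classes}

Any two crepant resolutions are isomorphic in codimension one. They
therefore have the same rational divisor class group $\mathrm{Cl}_\Q$, which
we describe on $S^{[n]}$. The class group of $\C^{2n}/\Gn$ is finite, so
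$\mathrm{Cl}_\Q$ is spanned by the exceptional divisors. These are the locus
$D_0$ of nonreduced subschemes and the loci $D_j$ of subschemes meeting
$E_j$, for $1\le j\le r$.

Let $\ell_0\subset D_0$ be a general fiber of the Hilbert--Chow morphism.
Let $\ell_j\subset D_j$ be the curve obtained by moving one point along
$E_j$ while fixing $n-1$ general points. For $D\in\mathrm{Cl}_\Q$ we put
\[
\theta(D)=(\theta_0;\theta_1,\dots,\theta_r),\qquad\theta_j=D\cdot\ell_j .
\]
Then $\theta(D_0)=(-2;0,\dots,0)$ and
$\theta(D_i)=(0;E_i\cdot E_1,\dots,E_i\cdot E_r)$ for $i\ge1$. Hence
$\theta:\mathrm{Cl}_\Q\to\Q^{r+1}$ is an isomorphism. Restricting
$\cE^{[n]}$ to the curves $\ell_j$ gives
\begin{equation}\label{eq_class}
\theta(\det\cE^{[n]})
=(\operatorname{rk}\cE;\ \deg\cE|_{E_1},\dots,\deg\cE|_{E_r}).
\end{equation}

\begin{lemma}\label{lem_class}
\begin{enumerate}
\item The ample cone of a projective crepant resolution is open in
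$\mathrm{Cl}_\Q$, and all the $\theta_j$ are positive on it.
\item Two projective crepant resolutions with a common ample class are
isomorphic.
\item Let $\fa'$ be a sum of isotypic components of a core $\fa$, and let
$\cT'$ be the corresponding summand of $\cT$. Suppose that
$\fa'\cong H^0(\cE)$ as a $P^\G$-module, for a globally generated vector
bundle $\cE$. Then $\theta(\det\cT')$ is given by {\rm(\ref{eq_class})}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Openness is standard. A multiple of an ample class has no fixed divisor
on $S^{[n]}$, and the curves $\ell_j$ sweep out a dense subset of $D_j$. So
$\theta_j\ge0$ on the ample cone, and the inequality is strict by openness.

(2) Both resolutions are the Proj of the same section ring.

(3) Consider the open set of subschemes of $S$ whose part supported on
$\bigcup_jE_j$ has length at most one. Its complement in $S^{[n]}$ has
codimension at least two, and $H^0(\cE)\otimes\cO\to\cE^{[n]}$ is surjective
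on it. Thus, outside codimension two, $\cT'$ and $\cE^{[n]}$ are locally
free quotients of $\fa'\otimes\cO$. They agree generically, so they agree
there.
\end{proof}

\subsection{Arbitrary finite subgroups}

\begin{theorem}\label{th_general}
Let $\G\subset SL_2(\C)$ be a nontrivial finite subgroup, and let
$\mathbf m=(m_1,\dots,m_r)$ be nonnegative integers. The class with
\[
\theta=(1;\ m_1+d_1/N,\dots,m_r+d_r/N)
\]
is ample on a projective crepant resolution $X_{\mathbf m}$, and there is a
morphism $\C^{2n}\hq\Gn\to X_{\mathbf m}$. The $n^r$ resolutions with all
$m_j\le n-1$ are pairwise nonisomorphic.
\end{theorem}

\begin{proof}
Put $L=\bigotimes_j(\det\cR_j)^{m_j}$, a globally generated line bundle. The
module $H^0(L\otimes\cR)$ is a $\G$-equivariant torsion-free $P$-module of
rank one. Its reflexive hull is $P\otimes\chi$ for a character $\chi$ of
$\G$. Hence $H^0(L\otimes\cR)\cong\fa\otimes\chi$ for an invariant ideal
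$\fa$ of finite colength.

By (a) we have $H^1(L\otimes\cR)=0$. So (d) gives
\[
\Ext^1_P(\fa,\fa)^\G=\Ext^1_S(L,L)=H^1(\cO_S)=0 .
\]
Since $\Hom_P(\fa,\fa)=\Hom_P(\fa,P)=P$, the space $\Hom_P(\fa,P/\fa)^\G$
embeds in this group. It is the tangent space to the fixed locus at $\fa$,
so $\fa$ is a core.

Put $X_{\mathbf m}=X_{\fa,n}$. The morphism exists by Theorem~\ref{th_free}
and Proposition~\ref{prop_core}. By Lemma~\ref{lem_class}(3) and (b), the
ample class $\det\cT$ has $\theta_0=N$ and $\theta_j=Nm_j+d_j$.

For the last assertion we use the theorem of Bellamy and Craw \cite{BC}. In
our coordinates it says that the ample cones of the projective crepant
resolutions are the chambers cut out in the positive orthant by the
hyperplanes $\sum_{j\ge1}\alpha_j\theta_j=m\theta_0$. Here $0<m<n$, and
$(\alpha_j)$ runs over the positive roots, written in the basis of simple
roots. Since $0<d_j<N$, the hyperplanes $\theta_j=m\theta_0$ separate the
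$n^r$ classes in question.
\end{proof}

For $\mathbf m=0$ the morphism is Wang's $\varphi$. For
$\mathbf m=(n-1,\dots,n-1)$ the chamber is that of $S^{[n]}$ \cite{Ku,BC},
and the morphism is $\psi$.

\subsection{Cyclic subgroups}

\begin{theorem}\label{th_cyclic}
Let $\G\subset SL_2(\C)$ be cyclic. For every projective crepant resolution
$Y$ of $\C^{2n}/\Gn$, there is a morphism $\C^{2n}\hq\Gn\to Y$.
\end{theorem}

\begin{proof}
We find a core $\fa$ such that $Y\cong X_{\fa,n}$ and each isotypic
component of $\fa$ is the module of sections of a globally generated line
bundle. The theorem then follows from Theorem~\ref{th_free} and
Proposition~\ref{prop_core}. The construction of $\fa$ is the usual
correspondence between alcoves and $N$-core partitions, cf.\ \cite{H3,Go}.

We may assume that $\G=\{\operatorname{diag}(\zeta,\zeta^{-1})\mid\zeta^N=1\}$,
so that $r=N-1$. Put $u=xy$. The surface $S$ is toric. Its invariant curves
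are $E_1,\dots,E_{N-1}$ and two noncompact curves $E_0$ and $E_N$. We number
them so that $x^{Nk}u^m$ has order $(N-j)k+m$ along $E_j$. Given integers
$k_0\le\dots\le k_{N-1}$, put $a_j=\sum_{l\ge j}k_l$ for $0\le j\le N$, and
let $L=\cO_S(-\sum_ja_jE_j)$. Then
\begin{equation}\label{eq_degree}
L\cdot E_j=2a_j-a_{j-1}-a_{j+1}=k_j-k_{j-1}\ge0\qquad(1\le j\le N-1),
\end{equation}
so the toric line bundle $L$ is globally generated. The space $H^0(L)$ is
spanned by the monomials $x^{Nk}u^m$ with
\begin{equation}\label{eq_sections}
m\ \ge\ \max_{0\le j\le N}\sum_{l\ge j}(k_l-k)=\sum_{l}\max(0,k_l-k).
\end{equation}

By Lemma~\ref{lem_class}(1), $Y$ has an ample class
$(1;\theta_1,\dots,\theta_r)$ with all $\theta_j>0$. Put $b_0=0$ and
$b_j=\theta_1+\dots+\theta_j$. By openness we may assume that the fractional
parts of the $b_j$ are distinct. List them as $0=f_0<f_1<\dots<f_{N-1}$, and
put $f_N=1$. Define a permutation $\sigma$ of $\{0,\dots,N-1\}$ and integers
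$c_j$ by
\[
b_j=\lfloor b_j\rfloor+f_{\sigma(j)},\qquad
c_j=N\lfloor b_j\rfloor+\sigma(j).
\]
The $c_j$ are increasing, and they represent each residue class modulo $N$
once. For $d\in\Z$ put
\[
\nu_d=\sum_j\max\big(0,\lceil(c_j-d)/N\rceil\big),\qquad
\epsilon_d=\nu_{d-1}-\nu_d .
\]
Let $j$ be the index with $c_j\equiv d\pmod N$. Then $\epsilon_d=1$ if
$d\le c_j$, and $\epsilon_d=0$ otherwise. Thus $\nu_d=0$ for $d\gg0$, and
there is an integer $q$ with $\nu_d=q-d$ for $d\ll0$. Since $y=u/x$ and
$\epsilon_d\in\{0,1\}$, the space
\[
\fa=\bigoplus_{d\in\Z}x^{d-q}u^{\nu_d}\,\C[u]
\]
is a monomial ideal of finite colength in $P$.

The sequence $(\epsilon_d)$ records the boundary of the Young diagram of
$\fa$. The hook lengths of the diagram are the differences $e-d$ with $d<e$,
$\epsilon_d=0$ and $\epsilon_e=1$. None is divisible by $N$, because
$\epsilon_e=1$ implies $\epsilon_{e-N}=1$. The element
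$\operatorname{diag}(\zeta,\zeta^{-1})$ acts on the tangent space of the
Hilbert scheme at $\fa$ with eigenvalues $\zeta^{\pm h}$, where $h$ runs
over the hook lengths \cite[Chapter~5]{N}. Hence $\fa$ is a core.

For $0\le i<N$, the summands with $d\equiv i\pmod N$ form an isotypic
component of $\fa$. By (\ref{eq_sections}), it is isomorphic to $H^0(L_i)$,
where $L_i$ is the line bundle attached to the nondecreasing sequence
\[
k_{ij}=\lceil(c_j-i)/N\rceil=
\begin{cases}\lfloor b_j\rfloor+1&\text{if }i<\sigma(j),\\
\lfloor b_j\rfloor&\text{if }i\ge\sigma(j),\end{cases}
\qquad 0\le j<N .
\]
Let $\Delta_i$ be the determinant of the corresponding summand of $\cT$. By
Lemma~\ref{lem_class}(3) and (\ref{eq_degree}), it has $\theta_0=1$ and
$\theta_j=k_{ij}-k_{i,j-1}$. The numbers $f_{i+1}-f_i$ are positive with sum
$1$, and
\[
\sum_i(f_{i+1}-f_i)\,k_{ij}=\lfloor b_j\rfloor+f_{\sigma(j)}=b_j .
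\]
So the class $\sum_i(f_{i+1}-f_i)\Delta_i$, which is ample on $X_{\fa,n}$,
equals the chosen ample class of $Y$. By Lemma~\ref{lem_class}(2), we have
$Y\cong X_{\fa,n}$.
\end{proof}

\begin{remark}
For every $\G$, each projective crepant resolution is a component of the
fixed locus of a Hilbert scheme of points on $\C^2$ \cite{P}. What is
special to cyclic groups in the proof above is that all the isotypic
components of a core have rank one. We do not know whether
Theorem~\ref{th_cyclic} holds in types $D$ and $E$.
\end{remark}

\subsection{The conjectures of Wang}

\begin{corollary}\label{cor_wang}
Let $n\ge2$ and let $\G\subset SL_2(\C)$ be a nontrivial finite subgroup.
\begin{enumerate}
\item The variety $\C^{2n}\hq\Gn$ is not isomorphic to a crepant resolution
of $\C^{2n}/\Gn$, even as an abstract variety.
\item For no crepant resolution $Y$ is the reduced fiber product
$(Y\times_{\C^{2n}/\Gn}\C^{2n})_{\rm red}$ Cohen--Macaulay.
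\end{enumerate}
Consequently each of Conjectures 1, 2 and 3 of {\rm\cite{W}} holds if and
only if $n=1$ or $\G$ is trivial.
\end{corollary}

\begin{proof}
We recall why $X_{\G,n}$ and $S^{[n]}$ are different resolutions. The line
bundle $\det\cT_0$ is globally generated on $X_{\G,n}$. Its transform
$\det\cO_S^{[n]}$ has degree $1-n<0$ on a line in
$E_1^{[n]}\cong\mathbb P^n$.

A proper birational morphism between smooth varieties with trivial canonical
bundles is an isomorphism. If $\cH$ were smooth with trivial canonical
bundle, then $\varphi$ and $\psi$ would both be isomorphisms. This is
impossible, which proves (1).

The group $\Gn$ is transitive on the fibers of the fiber product over $Y$.
So the fiber product is the closure of its part over the regular orbits. If
it were Cohen--Macaulay, it would be flat over the smooth variety $Y$, and
would define a morphism $Y\to\cH$. The composites with $\varphi$ and $\psi$
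would again be isomorphisms. This proves (2).

The conjectures hold for $n=1$ by \cite{IN}, and for trivial $\G$ by
\cite{H2}.
\end{proof}

\section{A curve contracted in every crepant resolution}\label{sect_curve}

For cyclic $\G$, Theorem~\ref{th_cyclic} gives a projective birational
morphism from $\cH$ onto the main component of the fiber product of all the
projective crepant resolutions. In this section we show that it need not be
finite. Thus the two varieties need not even have the same normalization
over $\C^{2n}/\Gn$.

\begin{theorem}\label{th_curve}
Let $\G=\{\pm1\}$ and $n\ge6$. There is a complete curve in $\C^{2n}\hq\Gn$
which is mapped to a point in every projective crepant resolution of
$\C^{2n}/\Gn$.
\end{theorem}

\begin{proof}
First let $n=6$. Fix distinct $w_1,\dots,w_6\in\C$. For $\lambda\in\C^*$,
consider the arc given by $z_a=(x_a,x_aw_a)$, where $x_a^2=u_a$ and
\[
(u_1,\dots,u_6)=(t^2,\ t^4,\ t^6,\ t^8,\ \lambda t^8,\ t^{10}).
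\]
Let $J_\lambda\subset P^{\otimes6}$ be its center. We show that, after
discarding one value of $\lambda$, the $J_\lambda$ form an infinite set
which is mapped to a single point in each resolution. The closure of this
set then contains the required curve.

\smallskip
\emph{Step 1: the images do not depend on $\lambda$.}
Let $P_d$ be the space of forms of degree $d$, and put
$M_m=\bigoplus_{k\ge0}P_{m+2k}$. For $f\in P_d$ we write $f(w)$ for
$f(1,w)$. The cores in the proof of Theorem~\ref{th_cyclic} are now the
ideals $(x,y)^m$, with isotypic components $M_m$ and $M_{m+1}$. So the
images of $J_\lambda$ are determined by the limits at $t=0$ of the kernels
of the evaluation maps $(M_m)_R\to K^6$, for $m\ge0$.

After dividing the $a$-th row by $x_a^m$, the matrix of the evaluation map
has entries $u_a^kw_a^j$, where $k\ge0$ and $0\le j\le m+2k$. We call $k$
the level of the column. The limit of the kernel is determined by the
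coefficients of the lowest power of $t$ occurring in the $6\times6$ minors,
up to a common factor. By Laplace expansion, a minor is a linear combination
of products
\[
\prod_k\prod_{a\in A_k}u_a^k,\qquad
\{1,\dots,6\}=A_0\sqcup A_1\sqcup\cdots,\qquad|A_k|\le m+2k+1 .
\]
Here $|A_k|$ is the number of columns of level $k$ in the minor, and the
coefficients depend only on the $w_a$. The order in $t$ of such a product is
least exactly when the levels are filled one after another, starting with
the $u_a$ of highest order.

For $m\ne1$, the indices $4$ and $5$ then lie in the same level, so the
minimizing partition is unique. Its coefficient in a suitable minor is a
nonzero product of Vandermonde determinants. The lowest coefficients thus
depend on $\lambda$ only through a common factor.

For $m=1$ there are two minimizing partitions, with $A_0=\{5,6\}$ and
$A_0=\{4,6\}$. Both occur only in the minor formed by the six columns of
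levels $0$ and $1$. They contribute $C+C'\lambda$ to its lowest coefficient,
with $C,C'\ne0$. We discard $\lambda=-C/C'$. For all other $\lambda$ the
limit of the kernel is $M_5$.

\smallskip
\emph{Step 2: a space of dimension six.}
Put $Q=P_1\oplus P_3$, and embed $Q\otimes Q$ in $P^{\otimes6}$ through the
first two factors. We claim that
\begin{equation}\label{eq_six}
\dim\big(J_\lambda\cap(Q\otimes Q)\big)=6 .
\end{equation}
Let $\G_4$ act on the last four factors. In the regular representation
$P^{\otimes6}/J_\lambda$, consider the $\G_4$-invariants which are odd in
each of the first two factors. They form a space of dimension
$|\G_6|/(4|\G_4|)=30$.

By \cite[Lemma~1]{W}, the algebra $(P^{\otimes4})^{\G_4}$ is generated by
the sums $f(z_3)+\dots+f(z_6)$ with $f\in P^\G$. The $\G_6$-invariants are
constant modulo $J_\lambda$, so each such sum is congruent to an element of
the first two factors $P\otimes P$. Our space is therefore spanned by
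$M_1\otimes M_1$. By Step~1, the copy of $M_5$ in each factor lies in
$J_\lambda$. So the space is spanned by $Q\otimes Q$, which has dimension
$36$. This proves (\ref{eq_six}).

\smallskip
\emph{Step 3: the ideals $J_\lambda$ vary.}
For $a\in\{1,2,3\}$, choose $e_a\in Q_R$, not divisible by $t$, which
vanishes at $z_b$ for all $b\ne a$. Then $e_a\otimes e_a$ vanishes on the
generic orbit. Hence $\bar e_a\otimes\bar e_a\in J_\lambda$, where the bar
denotes reduction modulo $t$.

Write $e_a=l+q$ with $l$ linear and $q$ cubic, so that
\[
l(w_b)+u_b\,q(w_b)=0\qquad(b\ne a).
\]
The equations for $b=4,5$ show that $t^8$ divides $l$. Thus $\bar e_a=\bar q$
is a nonzero cubic. The equations for $b\in\{1,2,3\}\setminus\{a\}$ then
show that $\bar q$ lies in the plane $\Pi_a\subset P_3$ of cubics vanishing
at these two $w_b$. There are nonzero constants $s_4,s_5,s_6$ such that
$\sum_{b=4}^6s_b\,l(w_b)=0$ for all linear forms $l$. The equations for
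$b=4,5,6$ give
\[
s_4\,\bar q(w_4)+\lambda s_5\,\bar q(w_5)=0 .
\]
The values at $w_4$ and $w_5$ are coordinates on $\Pi_a$. So different
values of $\lambda$ give different lines $\C\bar e_a\subset\Pi_a$.

Suppose that $J_\lambda$ were the same for three values of $\lambda$. It
would then contain the symmetric squares of $\Pi_1$, $\Pi_2$ and $\Pi_3$.
Let $q_0$ be a nonzero cubic vanishing at $w_1,w_2,w_3$, and write
$\Pi_a=\langle q_0,q_a\rangle$. Then $q_0,\dots,q_3$ is a basis of $P_3$.
The three symmetric squares span the space with basis $q_0^2$, $q_0q_a$,
$q_a^2$ $(a=1,2,3)$, which has dimension $7$. This contradicts
(\ref{eq_six}). Hence there are infinitely many distinct $J_\lambda$, and
the case $n=6$ is proved.

\smallskip
For $n>6$, add constant points $z_7,\dots,z_n$ with distinct regular
$\G$-orbits. The center of the new arc is the disjoint union of the
translates of the product of $\Spec(P^{\otimes6}/J_\lambda)$ with the point
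$(z_7,\dots,z_n)$. So it determines $J_\lambda$. Its image in $X_{\fa,n}$ is
obtained by adding $n-6$ fixed orbits to the image of $J_\lambda$ in
$X_{\fa,6}$, and this does not depend on $\lambda$ by Step~1.
\end{proof}

\end{document}
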